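\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\OK{\mathcal{O}_K}
\def\FF{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}

\title{An elementary count of cubic fields\\ with genus number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of McGown and Tucker for the number of cubic fields with genus number one, with error term $O(X^{11/12+\eps})$ in place of their $O(X^{16/17+\eps})$. The proof is a single sieve on binary cubic forms. It uses no Shintani zeta functions and assumes no version of the Davenport--Heilbronn count of cubic fields. It also gives the mean and the distribution of the genus number.
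\end{abstract}

\section{Introduction}

Genus theory isolates the part of a class group that is forced by ramification. It began with Gauss's division of binary quadratic forms into genera, and Fr\"ohlich~\cite{Fro} extended it to an arbitrary number field $K$. Among the fields $KL$ with $L/\Q$ abelian, there is a largest one in which no finite prime of $K$ ramifies. Its degree over $K$ is the genus number $g_K$.

McGown and Tucker~\cite{MT} showed that about $96.23\%$ of cubic fields have $g_K=1$. They start from the theorem of Taniguchi and Thorne~\cite{TT} that counts cubic fields uniformly in local conditions. From it they count the fields with a prescribed set of totally ramified primes, and then sum over these sets. Bhargava, Taniguchi and Thorne~\cite{BTT} later proved a stronger counting theorem, and observed that it gives a secondary term of order $X^{5/6}$ and an error $O(X^{2/3+\eps})$ in this problem. Yamada~\cite{Yam} worked out and extended this refinement. These deductions are short, but the theorems behind them are not: they rest on the functional equations and residues of Shintani zeta functions with congruence conditions, on exponential sums modulo $p^2$, and on Landau's method.

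Our purpose is to prove the theorem of McGown and Tucker without any of this. Let $N^\pm(X)$ be the number of isomorphism classes of cubic fields $K$ with $g_K=1$ whose discriminant satisfies $0<\pm\Delta\leq X$. Put $n^+=6$ and $n^-=2$. In Section~\ref{S:one} we prove the following, which is Theorem~1 of the arXiv version of~\cite{MT} with the exponent $16/17$ lowered to $11/12$.

\begin{theorem}\label{T:1}
\[
N^\pm(X)=\frac{29}{54n^\pm\zeta(2)}\prod_{p\equiv 2\ (\mathrm{mod}\ 3)}\left(1+\frac{1}{p(p+1)}\right)X+O\left(X^{11/12+\eps}\right).
\]
\end{theorem}

In Section~\ref{S:ave}, a change of weights gives their results on the mean and the distribution of $g_K$. Define
\[
P(z)=\frac{\zeta(3)}{\zeta(2)}\cdot\frac{116+z}{108}
\prod_{p\equiv 1\ (\mathrm{mod}\ 3)}\left(1+\frac{z}{p(p+1)}\right)
\prod_{p\equiv 2\ (\mathrm{mod}\ 3)}\left(1+\frac{1}{p(p+1)}\right).
\]

\begin{theorem}\label{T:2}
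Among cubic fields of either signature, ordered by $|\Delta|$, the mean of $g_K$ is $P(3)$, and the proportion with $g_K=3^k$ is the coefficient of $z^k$ in $P(z)$.
\end{theorem}

The idea is that one need not count fields with local conditions first. To get from binary cubic forms to fields, one must in any case discard, for each $p$, a set of forms defined modulo $p^2$ and of density $O(p^{-2})$. The genus condition discards another set of the same kind, so one sieve removes both. For small moduli a plain lattice point count is enough. For large moduli we use the fact that a totally ramified prime divides the Hessian of the form. This replaces the class field theory normally used at that step, as in~\cite{DH,BBP}. The method does not detect the secondary term of~\cite{BTT,Yam}.

The techniques have known sources; our contribution is their arrangement into a short and complete proof. The averaging in Section~\ref{S:forms} is Bhargava's method, and Proposition~\ref{P:count} is essentially in \S5 of~\cite{BST}. The truncated sieve is that of Belabas, Bhargava and Pomerance~\cite{BBP}, which McGown, Thorne and Tucker~\cite{MTT} applied to genus numbers of quintic fields. Lemma~\ref{L:box}(b) is an explicit case of the geometric sieve of Ekedahl and Bhargava~\cite{Eke,Bha}, and the property of the Hessian that it uses is classical (see~\cite{Bel}). The bound for orders in Proposition~\ref{P:tail} is a crude substitute for a formula of Datskovsky and Wright~\cite{DW}. In Lemma~\ref{L:local}, the densities for maximality and total ramification go back to~\cite{DH}, and the congruence at $3$ is Ishida's~\cite{Ish}.

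\section{Preliminaries}

Throughout, $X\geq1$, the sign $\pm$ is fixed, and implied constants depend at most on $\eps$. We freely use the divisor bound and the related estimate $c^{\omega(n)}\ll n^\eps$ for fixed $c$, where $\omega(n)$ counts the primes dividing $n$. The results we quote are collected in this section.

For a cubic field $K$, let $e(K)$ be the number of odd, totally ramified primes $p$ for which $\Delta$ is a square in $\Q_p$. The last condition says that the discriminant of $\Q(\sqrt\Delta)$ has Legendre symbol $1$ at $p$.

\begin{theorem}[Fr\"ohlich~\cite{Fro}; see also~\cite{Ish}]\label{T:Fro}
We have $g_K=3^{e(K)}$ unless $K$ is cyclic, in which case $g_K=3^{e(K)-1}$.
\end{theorem}

Only $O(X^{1/2})$ cyclic cubic fields have $\Delta\leq X$, by~\cite{Coh}.

Let $V=\R^4$ be the space of forms $f=(a,b,c,d)=ax^3+bx^2y+cxy^2+dy^3$, and let $V_\Z=\Z^4$. Put
\[
\Delta(f)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd,
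\qquad V^\pm=\{f:\pm\Delta(f)>0\}.
\]
A matrix $g\in\GL_2(\R)$ acts by $(gf)(x,y)=f((x,y)g)/\det g$. It multiplies both discriminants and volumes in $V$ by $(\det g)^2$. The action on $V^\pm$ is transitive, with stabilizers of order $n^\pm$ (see \S2 of~\cite{BST}).

A \emph{class} is an orbit of $\Gamma=\GL_2(\Z)$ on $V_\Z$, and \emph{irreducible} means integral and irreducible over $\Q$. We call $f\in V_\Z$ \emph{nonmaximal at $p$} if $p\mid f$, or if some form in its class has $p^2\mid a$ and $p\mid b$. Otherwise $f$ is \emph{maximal at $p$}. The following dictionary is purely algebraic; short proofs are in \S\S2--4 of~\cite{BST}.

\begin{theorem}[Delone--Faddeev~\cite{DF}, Davenport--Heilbronn~\cite{DH}]\label{T:DF}
Isomorphism classes of orders $R$ in cubic fields $K$ correspond bijectively to classes of irreducible forms $f$. A basis $1,\alpha,\beta$ of $R$ gives the form defined by
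\[
1\wedge\xi\wedge\xi^2=f(x,y)\,(1\wedge\alpha\wedge\beta),\qquad \xi=x\alpha+y\beta.
\]
The discriminant of $R$ is $\Delta(f)$, and $\Stab_\Gamma(f)\cong\Aut(R)$. The form $f$ is maximal at $p$ if and only if $p\nmid[\OK:R]$. In that case, $p$ is totally ramified in $K$ if and only if $f$ has a triple zero in $\PP^1(\F_p)$.
\end{theorem}

Finally, we use the following form of the Lipschitz principle.

\begin{theorem}[Davenport~\cite{Dav}]\label{T:Dav}
Suppose that a compact subset of $\R^4$ is defined by a bounded number of polynomial inequalities of bounded degree, and lies in a box with sides parallel to the axes. Then its number of integer points differs from its volume by $O(1+L)$, where $L$ is the largest product of at most three of the four side lengths.
\end{theorem}

\section{Counting binary cubic forms}\label{S:forms}

For a bounded $\Gamma$-invariant function $h$ on $V_\Z$, put
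\[
S(h;X)=\sum_f\frac{h(f)}{|\Stab_\Gamma(f)|},
\]
where $f$ runs over the classes of irreducible forms with $0<\pm\Delta(f)\leq X$. We first write this as an average of lattice point counts.

Let $G=\{g\in\GL_2(\R):|\det g|=1\}$, with coordinates and measure
\[
g=\begin{pmatrix}t^{-1}&0\\ut^{-1}&t\end{pmatrix}\theta,
\qquad dg=t^{-3}\,du\,dt\,d\theta.
\]
Here $t>0$, $u\in\R$, $\theta\in\mathrm{O}(2)$, and $d\theta$ is angle measure. Polar coordinates on the first row show that Lebesgue measure on the matrices $\lambda g$, $\lambda>0$, is $2\lambda^3\,d\lambda\,dg$. In particular, $dg$ is a two-sided Haar measure. By Gauss reduction, a fundamental domain $\FF$ for $\Gamma\backslash G$ is given by $|u|\leq1/2$, $u^2+t^4\geq1$, and $\theta$ a rotation through an angle in $[0,\pi)$. Its measure is $\pi^2/6=\zeta(2)$.

Write $\|f\|=\max(|a|,|b|,|c|,|d|)$ and
\[
\Omega_X=\{f\in V:\|f\|^4\leq\pm\Delta(f)\leq X\}=X^{1/4}\Omega_1.
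\]
This set is compact, and we denote its volume by $vX$. We have $v>0$, because $f_0=(x^3\mp xy^2)/\sqrt2$ satisfies $\|f_0\|^4<\pm\Delta(f_0)=1$.

\begin{lemma}\label{L:avg}
\[
S(h;X)=\frac{1}{2n^\pm v}\int_\FF\ \sum_{\substack{f\in g\Omega_X\\ f\text{ irreducible}}}h(f)\,dg.
\]
\end{lemma}

\begin{proof}
For $f\in V^\pm$, let $M$ be the measure of $\{g\in G:\|gf\|^4\leq|\Delta(f)|\}$. By transitivity, $M$ does not depend on $f$. The sets $\FF^{-1}\gamma$ with $\gamma\in\Gamma$ tile $G$, so each class occurring in $S(h;X)$ contributes $Mh(f)/|\Stab_\Gamma(f)|$ to the integral. No other class contributes.

It remains to show that $M=2n^\pm v$. The map $g\mapsto gf_0$ from $\GL_2(\R)$ onto $V^\pm$ is $n^\pm$-to-one. Its Jacobian has constant absolute value, since left multiplication by $g$ scales Lebesgue measure on both sides by $(\det g)^2$. At the identity, the Jacobian is the determinant of the four forms
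\[
x\partial_xf_0-f_0,\qquad y\partial_xf_0,\qquad x\partial_yf_0,\qquad y\partial_yf_0-f_0,
\]
which has absolute value $1$. Hence $n^\pm v=M\int_0^12\lambda^3\,d\lambda=M/2$.
\end{proof}

For $g\in\FF$ we have $t\gg1$, and the rows of $g$ have lengths $t^{-1}$ and $O(t)$. Thus, for an absolute constant $\kappa$, the set $g\Omega_X$ lies in the box
\begin{equation}\label{E:box}
|a|\leq A,\quad |b|\leq B,\quad |c|\leq C,\quad |d|\leq D,
\end{equation}
where $(A,B,C,D)=\kappa X^{1/4}(t^{-3},t^{-1},t,t^3)$. An irreducible form has $a\neq0$. So in Lemma~\ref{L:avg} we need only those $g$ with $A\geq1$, that is, with $t\leq T:=\kappa^{1/3}X^{1/12}$. For these,
\[
1\leq A\ll B\ll C\ll D,\qquad B\gg X^{1/6},\qquad ABD\ll X^{3/4},\qquad ABCD\ll X.
\]

\begin{lemma}\label{L:box}
Let $A\geq1$ and $Y>0$. Among the integral forms in the box~\eqref{E:box} with $a\neq0$:
\begin{enumerate}
\item[(a)] $O(X^{3/4+\eps})$ are reducible;
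\item[(b)] $O(X^{3/4+\eps}+X^{1+\eps}/Y)$ have a triple zero modulo every prime factor of some squarefree $q>Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $O(ABC)$ forms with $d=0$. Otherwise, fix $a,b,d$. A rational zero $(x:y)$ in lowest terms has $x\mid d$ and $y\mid a$, and it determines $c$. This leaves $O(ABD\,X^\eps)$ forms.

(b) Modulo each $p\mid q$, the form is a multiple of the cube of a linear form. Hence $q$ divides the Hessian coefficients
\[
b^2-3ac\qquad\text{and}\qquad bc-9ad.
\]
There are $O(ABD)$ forms with $b^2=3ac$. Otherwise, fix $a,b,c$. The first coefficient leaves $O(X^\eps)$ choices for $q$, and the second then determines $d$ modulo $q/\gcd(q,9a)$. A prime dividing $q$ and $a$ also divides $b$, so $\gcd(q,9a)\leq3\gcd(a,b)$. The number of these forms is therefore
\[
\ll X^\eps\sum_{a\neq0,\,b,\,c}\left(1+\frac{\gcd(a,b)D}{Y}\right).
\]
Since $\sum_{a\neq0,\,b}\gcd(a,b)\ll\sum_{k\leq A}k\,(A/k)(B/k)\ll AB\log 2A$, the claim follows.
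\end{proof}

We write $\E h$ for the mean of a periodic function $h$ on $V_\Z$.

\begin{proposition}\label{P:count}
If $h$ is $\Gamma$-invariant and periodic modulo $m\leq X^{1/6}$, then
\[
S(h;X)=\frac{\zeta(2)}{2n^\pm}\,(\E h)\,X+O\left(m\,\E|h|\,X^{5/6}+\max|h|\,X^{3/4+\eps}\right).
\]
\end{proposition}

\begin{proof}
Let $g\in\FF$ have $t\leq T$, so that $B,C,D\gg m$. By Theorem~\ref{T:Dav}, each residue class modulo $m$ has $vX/m^4+O(BCD/m^3)$ points in $g\Omega_X$. The same error covers the removal of its points with $a=0$. Summing over residue classes and using Lemma~\ref{L:box}(a), we find that the integrand in Lemma~\ref{L:avg} is
\[
(\E h)\,vX+O\left(m\,\E|h|\,X^{3/4}t^3+\max|h|\,X^{3/4+\eps}\right).
\]
The part of $\FF$ with $t\leq T$ has measure $\zeta(2)+O(X^{-1/6})$, and the integral of $t^3\,dg$ over it is $O(X^{1/12})$.
\end{proof}

Let $F_K$ be the product of the totally ramified primes of $K$.

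\begin{proposition}\label{P:tail}
For $Y>0$, there are $O(X^{3/4+\eps}+X^{1+\eps}/Y)$ classes of irreducible forms with $0<\pm\Delta(f)\leq X$ whose order $R\subseteq K$ satisfies $[\OK:R]\,F_K>Y$.
\end{proposition}

\begin{proof}
For the classes with $R=\OK$, the bound follows from Lemmas~\ref{L:avg} and~\ref{L:box}(b) with $q=F_K$, since stabilizers have order at most $3$.

Now fix $K$, and let $\phi$ be the form of $\OK$, viewed as a function on $\OK/\Z\cong\Z^2$. By elementary divisors, every order in $K$ can be written as
\[
R=\Z+\Z r\alpha+\Z rs\beta
\]
for some basis $1,\alpha,\beta$ of $\OK$ and integers $r,s\geq1$. Its index is $r^2s$. It is determined by $r$, $s$ and the image of $\alpha$ in $\PP^1(\Z/s\Z)$. Since $\alpha^2\equiv\pm\phi(\alpha)\beta$ modulo $\Z+\Z\alpha$, the condition $(r\alpha)^2\in R$ forces $s\mid r\phi(\alpha)$.

The form $\phi$ has at most three projective zeros modulo any power of a prime $p$. Indeed, it is nonzero modulo $p$, a simple zero lifts uniquely, and by maximality a multiple zero does not lift modulo $p^2$. Suppose that $p^i\,\|\,r$ and $p^j\,\|\,s$ with $j\geq1$. If $j>i$, then $\alpha$ is a zero of $\phi$ modulo $p^{j-i}$, which leaves at most $3p^i$ points of $\PP^1(\Z/p^j\Z)$. If $j\leq i$, that line has at most $2p^i$ points in all. So each pair $(r,s)$ gives at most $3^{\omega(s)}r$ orders in $K$.

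Applying the bound for maximal orders with $X/(r^2s)^2$ and $Y/(r^2s)$ in place of $X$ and $Y$, we obtain a total of
\[
\ll X^\eps\sum_{r^2s\leq X^{1/2}}r\left(\frac{X^{3/4}}{r^3s^{3/2}}+\frac{X}{r^2sY}\right)
\ll X^{2\eps}\left(X^{3/4}+\frac XY\right).\qedhere
\]
\end{proof}

\section{Counting fields with genus number one}\label{S:one}

Call $p$ a \emph{genus prime} of $f\in V_\Z$ if $p$ is odd, $f$ is maximal at $p$ with a triple zero modulo $p$, and $\Delta(f)$ is a square in $\Q_p$. The form of $\OK$ has exactly $e(K)$ genus primes. Put
\[
\delta_p=(1-p^{-2})(1-p^{-3}),\qquad
\rho_p=\begin{cases}
1/(p^2+p+1)&\text{if }p\equiv1\pmod3,\\
1/117&\text{if }p=3,\\
0&\text{if }p\equiv2\pmod3.
\end{cases}
\]

\begin{lemma}\label{L:local}
The conditions that $f$ be maximal at $p$, and that $p$ be a genus prime of $f$, depend only on $f$ modulo $p^2$. Their densities are $\delta_p$ and $\delta_p\rho_p$, respectively.
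\end{lemma}

\begin{proof}
A form that is nonzero modulo $p$ has at most one multiple zero in $\PP^1(\F_p)$, and it is maximal at $p$ if it has none. For each of the $p+1$ possible multiple zeros, fix an element of $\Gamma$ moving it to $(1:0)$. After this move $p$ divides $a$ and $b$, so $f(x,y)\equiv ax^3\pmod{p^2}$ whenever $p\mid y$. Thus $f$ is nonmaximal at $p$ exactly when $p^2\mid a$. Including the multiples of $p$, the nonmaximal forms have density
\[
p^{-4}+(p+1)p^{-3}(1-p^{-2})=1-\delta_p.
\]

The maximal forms with a triple zero are those that move to $(pa_1,pb_1,pc_1,d)$ with $p\nmid a_1d$. They have density $(p+1)p^{-3}(1-p^{-1})^2=\delta_p/(p^2+p+1)$, and
\[
\Delta=-27p^2a_1^2d^2+p^3(18a_1b_1c_1d-4b_1^3d)+p^4(b_1^2c_1^2-4a_1c_1^3).
\]
For $p>3$, this is a square in $\Q_p$ exactly when $-3$ is, that is, when $p\equiv1\pmod3$.

Let $p=3$. Then $\Delta$ has valuation $3$ if $3\nmid b_1$, and valuation $5$ if $3$ divides both $b_1$ and $c_1$. In the remaining case, $\Delta/81\equiv-a_1c_1\not\equiv0\pmod3$. So $\Delta$ is a square exactly when $b_1\equiv0$ and $c_1\equiv-a_1\pmod3$. This selects one ninth of these forms, and $9\cdot13=117$.
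\end{proof}

Since $\prod_p\frac{p^2+p}{p^2+p+1}=\zeta(3)/\zeta(2)$, a comparison of Euler factors gives
\begin{equation}\label{E:euler}
\prod_p\delta_p\bigl(1+(z-1)\rho_p\bigr)=\frac{P(z)}{\zeta(2)\zeta(3)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Call $p$ \emph{bad} for $f$ if $f$ is nonmaximal at $p$ or $p$ is a genus prime of $f$. For squarefree $q$, let $\chi_q$ be the indicator function of the forms for which every $p\mid q$ is bad. It is $\Gamma$-invariant. By Lemma~\ref{L:local} it is periodic modulo $q^2$, with
\[
\E\chi_q=\prod_{p\mid q}\bigl(1-\delta_p(1-\rho_p)\bigr)\leq\frac{3^{\omega(q)}}{q^2}.
\]
Apart from cyclic fields, Theorems~\ref{T:Fro} and~\ref{T:DF} identify the fields of genus number one with the classes of irreducible forms having no bad prime, and these classes have trivial stabilizer. Therefore
\[
N^\pm(X)=\sum_q\mu(q)\,S(\chi_q;X)+O(X^{1/2}).
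\]

We split the sum at $Y=X^{1/12}$. If $f$ is irreducible and $\chi_q(f)=1$, then $q$ divides both $\Delta(f)$ and $[\OK:R]\,F_K$. Hence each class occurs for $O(X^\eps)$ values of $q$, and by Proposition~\ref{P:tail} the terms with $q>Y$ contribute $O(X^{11/12+\eps})$.

For $q\leq Y$, Proposition~\ref{P:count} with $m=q^2$ gives
\[
S(\chi_q;X)=\frac{\zeta(2)}{2n^\pm}\,(\E\chi_q)\,X+O(X^{5/6+\eps}).
\]
These errors add up to $O(YX^{5/6+\eps})$, and extending the sum of the main terms to all $q$ costs $O(X^{1+\eps}/Y)$. Thus
\[
N^\pm(X)=\frac{\zeta(2)}{2n^\pm}\,X\prod_p\delta_p(1-\rho_p)+O(X^{11/12+\eps}).
\]
By~\eqref{E:euler}, the coefficient of $X$ is $P(0)/(2n^\pm\zeta(3))$. This is the stated constant, because $116/108=29/27$.
\end{proof}

\section{The mean and distribution of the genus number}\label{S:ave}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $z$ be complex with $|z|\leq3$. Put $w_p(f)=0$ if $f$ is nonmaximal at $p$, put $w_p(f)=z$ if $p$ is a genus prime of $f$, and put $w_p(f)=1$ otherwise. For squarefree $q$, let $h_q=\prod_{p\mid q}(w_p-1)$. Then $\sum_qh_q=\prod_pw_p$ equals $z^{e(K)}$ on the form of $\OK$, and vanishes on the forms of nonmaximal orders.

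Repeat the preceding proof with $h_q$ in place of $\mu(q)\chi_q$. Since $|h_q|\leq4^{\omega(q)}\chi_q$, each error term grows by a factor $O(X^\eps)$ at most. Since $\E w_p=\delta_p(1+(z-1)\rho_p)$, equation~\eqref{E:euler} gives
\[
\sum_{0<\pm\Delta\leq X}z^{e(K)}=\frac{P(z)}{2n^\pm\zeta(3)}\,X+O(X^{11/12+\eps})
\]
uniformly in $z$, the sum being over cubic fields. As $P(1)=1$, the case $z=1$ is the Davenport--Heilbronn count of all cubic fields. The cyclic fields contribute $O(X^{1/2+\eps})$, and $g_K=3^{e(K)}$ for the others. So $z=3$ gives the mean of $g_K$, and Cauchy's formula on $|z|=1$ gives the proportion with $g_K=3^k$.
\end{proof}

\end{document}
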